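# A short proof of exponential mixing for piecewise expanding maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Eslami's theorem that piecewise expanding maps of metric measure spaces mix exponentially, with explicit constants. The mass shared by two densities is subtracted only after both have been iterated, so only one class of densities is ever iterated. We recover the original constants under a normalization that excludes no map, and we show by example that they can fail without it.

## 1. Introduction

Piecewise expanding maps are the simplest chaotic systems in which expansion competes with cutting by discontinuities. Lasota and Yorke [LY] constructed their invariant densities on the interval. Explicit mixing rates were obtained with the Hilbert metric by Liverani [Liv] and, in higher dimensions, by Saussol [Sau]. Eslami [Es1, Theorem 1] proved exponential mixing with explicit constants on metric measure spaces, allowing countably many branches. That theorem is our subject. Related machinery appears in [CZZ] for interval maps and in [Es2] for inducing schemes, but we know of no other proof of the theorem itself.

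The argument in [Es1, §§4–6] removes mass at the moment two standard pairs overlap. Each density is split into a constant and a remainder, the constant is cut along the overlap, and the common piece is discarded. What survives has lost both its Hölder bound and its boundary bound. It is therefore iterated in a larger class of families until both are restored.

Our observation is that the two bounds can be checked on different objects. The mass near the boundary is monotone in the density, so it can be estimated *before anything is subtracted*. The Hölder constant can be estimated afterwards, by a single composition with an inverse branch. We therefore iterate the original densities and subtract at the end. This dispenses with the splitting into equivalent families, the larger class, and the simultaneous recovery of the two bounds. What remains is two lemmas and one convex combination.

Theorem 1 below holds under the hypotheses of [Es1], with explicit constants of its own. It implies the estimate of [Es1], with the constants printed there, when the parameters of the linking hypothesis are normalized by $C_X\ge1$ and $\Delta\le C_{ball}/3$. This can be arranged for every map covered by [Es1]. Some normalization is unavoidable, since the printed rate can be false when $C_X$ is small.

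The tools are not ours. Standard families and growth lemmas go back to Chernov and Dolgopyat [Ch, CD], and coupling in dynamics to Young [Y]. Our Lemma 1 is a condensed form of the growth lemma of [Es1], from which we also take the protected chopping and the product weights. Subtracting a constant from a log-Hölder density is done as in [Zw, KKM]. The last step is Doeblin's argument with a minorant that depends on the two initial states, as in [RR]. The proofs use no outside results.

Section 2 lists the hypotheses and Section 3 states the results. Section 4 proves the growth lemma, and Section 5 completes the proof. Section 6 contains the example.

## 2. Setting

Let $(X,d)$ be a metric space with a non-zero $\sigma$-finite Borel measure $\mathbf m$, and let $T:X\to X$. We assume that countably many disjoint open sets $O_h$, $h\in\mathcal H$, cover $X$ mod $0$. Each is mapped by $T$ homeomorphically onto an open set, non-singularly in both directions. The letter $h$ also denotes the inverse branch $TO_h\to O_h$, and $Jh$ its Jacobian. The inverse branches of $T^n$ form the set $\mathcal H^n$. For $I\subset X$ put
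$$\partial_\varepsilon I=\{x\in I: d(x,\partial I)<\varepsilon\},$$
which is empty if $\partial I$ is empty.

Fix $\varepsilon_0>0$. Call a set *small* if it is open and has diameter at most $\varepsilon_0$. We assume that small sets have measure at most $C_{ball}$. Estimates involving $\varepsilon$ are meant for all $0<\varepsilon<\varepsilon_0$.

**(H1) Uniform expansion.** There is $\Lambda\in(0,1)$ such that $d(hx,hy)\le\Lambda\, d(x,y)$ whenever $h\in\mathcal H$, $x,y\in TO_h$ and $d(x,y)\le\varepsilon_0$.

**(H2) Bounded distortion.** There are $\alpha\in(0,1]$ and $\tilde D\ge0$ such that $Jh(x)\le e^{\tilde D d(x,y)^\alpha}Jh(y)$ for the same $h,x,y$.

For $h\in\mathcal H^n$ these bounds hold with $\Lambda^n$ and $D=\tilde D/(1-\Lambda^\alpha)$. Fix $a_0>D/(1-\Lambda^\alpha)$ and put $A=e^{a_0\varepsilon_0^\alpha}$.

**(H3) Dynamical complexity.** There are $n_0\ge1$ and $\sigma,\bar C\ge0$, with $\vartheta_1:=\Lambda^{n_0}(1+A\sigma)<1$, such that for every small $I$ and $1\le r\le n_0$,
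$$\sum_{h\in\mathcal H^r}\mathbf m\big(h(\partial_\varepsilon T^r(I\cap O_h))\setminus\partial_{\Lambda^r\varepsilon}I\big)\le\sigma_r\,\mathbf m(\partial_{\Lambda^r\varepsilon}I).$$
Here $\sigma_{n_0}=\sigma$, and $\sigma_r=\bar C$ for $r<n_0$. If $n_0=1$ we take $\bar C=0$.

**(H4) Divisibility of large sets.** There are $\eta<1$ and $C_{\varepsilon_0}>0$ with the following property. Let $I$ be small, $1\le r\le n_0$, $h\in\mathcal H^r$ and $\mathbf m(I\cap O_h)>0$. Let $V_*\subset V:=T^r(I\cap O_h)$ have diameter at most $\eta\varepsilon_0$. Then $V$ has a countable partition mod $0$ into small sets $U$ of positive measure, one of which contains $V_*$, with
$$\sum_U\mathbf m\big(h(\partial_\varepsilon U\setminus\partial_\varepsilon V)\big)\le C_{\varepsilon_0}\,\varepsilon\,\mathbf m(I\cap O_h).$$
If $V$ is small, the trivial partition will do.

Put $\vartheta_2=\vartheta_1^{1/n_0}$, $\zeta_2=AC_{\varepsilon_0}/(1-\vartheta_1)$ and $\zeta_3=1+\bar C$. Fix $M\in\mathbb N$ and $B_0>0$ such that
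$$\zeta_3\vartheta_2^M+z\le1,\qquad\text{where } z:=\zeta_2/B_0 .\tag{2.1}$$
Every choice allowed in [Es1] satisfies (2.1). Let $\delta=1/(3B_0)$, and assume $\delta\le\varepsilon_0$. An open set $I$ is *regular* if $\mathbf m(I\setminus\partial_\delta I)>0$.

A set $\Omega$ is a *$C_X$-good overlap set* if $\mathbf m(\Omega)>0$, $\mathbf m(\partial\Omega)=0$, $\operatorname{diam}\Omega\le\eta\varepsilon_0$, and every small $V\supset\Omega$ satisfies
$$\mathbf m(\partial_\varepsilon\Omega\setminus\partial_\varepsilon V)+\mathbf m\big(\partial_\varepsilon(V\setminus\operatorname{cl}\Omega)\setminus\partial_\varepsilon V\big)\le C_X\,\mathbf m(\partial_\varepsilon V).\tag{2.2}$$

**(H5) Positively linked.** There are $C_X,\Delta,\Gamma>0$, an integer $N_\delta\ge M$, and a collection $\mathcal Q$ of sets, each contained in some $O_h$ with $h\in\mathcal H^{N_\delta}$, such that:

- every regular set contains an element of $\mathcal Q$;
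- for any $Q,\tilde Q\in\mathcal Q$ there are $N\in[M,N_\delta]$ and a $C_X$-good overlap set $\Omega\subset T^NQ\cap T^N\tilde Q$ with $\mathbf m(\Omega)\ge\Delta$;
- the two branches $h\in\mathcal H^N$ that send $\Omega$ into $Q$ and into $\tilde Q$ satisfy $Jh\ge\Gamma$ on $\Omega$.

Since $\operatorname{int}\Omega$ and $h(\operatorname{int}\Omega)$ are small, we have $\Delta\le C_{ball}$ and $\Gamma\Delta\le C_{ball}$.

*Remark 1.* These are the hypotheses of [Es1, §2], written at the one scale $\varepsilon_0$ where they are used. We have made explicit five points on which the proof there also relies:

- the sets $TO_h$ are open;
- $C_{ball}$ bounds all small sets, and not only balls;
- (H4) applies to $T^r$ (it is asserted there for all iterates);
- $\delta\le\varepsilon_0$;
- the bound on $Jh$ in (H5) applies to both $Q$ and $\tilde Q$.

The constants of [Es1] are as follows. Take positive integers $n_1,k_0$ with
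$$2a_0\Lambda^{\alpha n_1}+D<a_0,\qquad(1+C_X)\vartheta_1^{k_0}+z<1,$$
and set
$$\gamma_1=\frac{\Gamma\Delta^2}{3A^2C_{ball}^2},\qquad\bar n=N_\delta+\max\{n_1,k_0n_0\},\qquad\gamma_2=(1-\gamma_1)^{1/\bar n}.$$

For our constants, take integers $\ell\ge n_1$ and $k\ge0$ such that
$$\kappa+z\le\tfrac43,\qquad 2\vartheta_1^k+z\le1,\qquad\text{where }\kappa:=A^3\zeta_3(1+C_X)\vartheta_2^{\ell}.\tag{2.3}$$
They exist because $z<1$. Set
$$q=\frac{\Gamma\Delta}{3AC_{ball}}\le\frac13,\qquad n_*=N_\delta+\ell+kn_0 .$$

## 3. Statement of the main results

The transfer operator $\mathscr Lf=\sum_{h\in\mathcal H}f\circ h\cdot Jh\cdot 1_{TO_h}$ is positive and preserves integrals, so it does not increase the norm of $L^1(\mathbf m)$. For a positive function $\rho$ on a set $I$, let
$$H(\rho)=\sup_{x\ne y\in I}\frac{|\ln\rho(x)-\ln\rho(y)|}{d(x,y)^\alpha}.$$

**Definition.** A *pair* $(I,\rho)$ consists of a small set $I$ of positive measure and a function $\rho:I\to(0,\infty)$ with $H(\rho)\le a_0$. We extend $\rho$ by zero. The pair is *standard* if $\int\rho=1$.

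A *family* $\mathcal G$ is a countable collection of pairs whose *density* $\rho_{\mathcal G}=\sum\rho$ has finite integral $|\mathcal G|$. Put
$$Z_\varepsilon(\mathcal G)=\frac1\varepsilon\sum_{(I,\rho)\in\mathcal G}\int_{\partial_\varepsilon I}\rho .$$
The family is *proper* if $Z_\varepsilon(\mathcal G)\le B_0|\mathcal G|$ for all $\varepsilon<\varepsilon_0$. Let $\mathcal K$ be the set of densities of proper families with $|\mathcal G|=1$.

These are the standard families of [Es1], with the weights absorbed into the densities. In particular, $\mathcal K$ contains the density of every $(a_0,\varepsilon_0,B_0)$-proper standard pair.

**Theorem 1.** *Assume (H1)–(H5). For all $f,\tilde f\in\mathcal K$ and $n\ge0$,*
$$\|\mathscr L^nf-\mathscr L^n\tilde f\|_{L^1}\le2(1-q)^{(n-N_\delta)/n_*}.$$

**Corollary 1.** *Suppose also that $C_X\ge1$, and let $b=C_{ball}/(3\Delta)$. Then*
$$\|\mathscr L^nf-\mathscr L^n\tilde f\|_{L^1}\le2\gamma_2^{\,b(n-N_\delta)}.$$
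*If moreover $\Delta\le C_{ball}/3$, we obtain the estimate of [Es1, Theorem 1]:*
$$\|\mathscr L^nf-\mathscr L^n\tilde f\|_{L^1}\le 2(1-\gamma_1)^{-1}\gamma_2^{\,n}\qquad\text{for all }n\ge0.$$

*Remark 2.* Hypothesis (H5) persists when $C_X$ is raised or $\Delta$ is lowered, so the two normalizations exclude no map. Both are met by the values used in the examples of [Es1, §§8–9]. The exponent improves on the printed one when $\Delta<C_{ball}/3$. If one keeps a value $\Delta>C_{ball}/3$, Corollary 1 gives only the printed exponent times $b\in[\frac13,1)$. Section 6 shows that the condition on $C_X$ cannot be dropped.

## 4. Iteration and growth of standard families

We use two elementary facts. First, a pair satisfies $\sup_I\rho\le A\inf_I\rho$. Hence, for $E,F\subset I$,
$$\mathbf m(E)\le c\,\mathbf m(F)\quad\Longrightarrow\quad\int_E\rho\le Ac\int_F\rho .\tag{4.1}$$
Second, let $h\in\mathcal H^n$, let $U\subset T^nO_h$ be small, and let $g$ be positive on a set containing $h(U)$. By (H1) and (H2),
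$$H\big((g\circ h\cdot Jh)|_U\big)\le\Lambda^{\alpha n}H(g)+D.\tag{4.2}$$

For $1\le r\le n_0$, a *step of length $r$* replaces each pair $(I,\rho)$ by the pairs $(U,\rho\circ h\cdot Jh)$. Here $h\in\mathcal H^r$ runs over the branches with $\mathbf m(I\cap O_h)>0$, and $U$ runs over a partition of $V_h=T^r(I\cap O_h)$ given by (H4). These are pairs by (4.2), since $\Lambda^\alpha a_0+D\le a_0$.

For $n=r+in_0$ with $0\le r<n_0$, an *iterate* $\mathcal T^n\mathcal G$ is obtained by one step of length $r$, omitted if $r=0$, followed by $i$ steps of length $n_0$. The descendants of $(I,\rho)$ have the form $(U,\rho\circ h\cdot Jh)$ with $h\in\mathcal H^n$, and the sets $h(U)$ partition $I$ mod $0$. Thus $\mathcal T^n\mathcal G$ has density $\mathscr L^n\rho_{\mathcal G}$ and mass $|\mathcal G|$.

**Lemma 1 (Growth).** *Every iterate of a family $\mathcal G$ satisfies*
$$Z_\varepsilon(\mathcal T^n\mathcal G)\le A\zeta_3\,\vartheta_2^n\,Z_{\Lambda^n\varepsilon}(\mathcal G)+\zeta_2|\mathcal G|.$$
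*The factor $A\zeta_3$ can be omitted if $n_0$ divides $n$.*

*Proof.* Apply a step of length $r$ to a pair $(I,\rho)$. By a change of variables, the new pairs have total mass $\int_E\rho$ in their $\varepsilon$-boundaries, where $E=\bigcup_{h,U}h(\partial_\varepsilon U)$. We have $E\subset\partial_{\Lambda^r\varepsilon}I\cup E_1\cup E_2$, where
$$E_1=\bigcup_h h(\partial_\varepsilon V_h)\setminus\partial_{\Lambda^r\varepsilon}I,\qquad E_2=\bigcup_{h,U}h(\partial_\varepsilon U\setminus\partial_\varepsilon V_h).$$
By (H3), $\mathbf m(E_1)\le\sigma_r\mathbf m(\partial_{\Lambda^r\varepsilon}I)$. By (H4), $\mathbf m(E_2)\le C_{\varepsilon_0}\varepsilon\,\mathbf m(I)$. Applying (4.1) and summing over the pairs gives
$$Z_\varepsilon(\mathcal T^r\mathcal G)\le\Lambda^r(1+A\sigma_r)\,Z_{\Lambda^r\varepsilon}(\mathcal G)+AC_{\varepsilon_0}|\mathcal G|.$$
The coefficient $\Lambda^r(1+A\sigma_r)$ equals $\vartheta_1=\vartheta_2^{n_0}$ for $r=n_0$. For $r<n_0$ it is at most $A\zeta_3\vartheta_2^r$, since $\Lambda\le\vartheta_2$. Now compose the steps. The short step comes first, so the additive terms sum to at most $AC_{\varepsilon_0}(1+\vartheta_1+\vartheta_1^2+\cdots)|\mathcal G|=\zeta_2|\mathcal G|$. ∎

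## 5. Coupling

We first remove mass from one pair, and then average. Write $n'=N_\delta+\ell$.

**Lemma 2 (Deferred subtraction).** *Let $Q,\tilde Q,N,\Omega$ be as in (H5), and put $\mu=1_\Omega/\mathbf m(\Omega)$. Let $(I,\rho)$ be a standard pair such that $I$ contains $Q$ or $\tilde Q$, and let $0\le t\le3q/2$. Then $t\mu\le\mathscr L^N\rho$, and $\mathscr L^{n'-N}(\mathscr L^N\rho-t\mu)$ is the density of a family $\mathcal G$ with*
$$Z_\varepsilon(\mathcal G)\le\kappa\big(\zeta_3\vartheta_2^M\,Z_{\Lambda^{n'}\varepsilon}(I,\rho)+\zeta_2\big)+\zeta_2 .\tag{5.1}$$

*Proof.* Let $h\in\mathcal H^N$ be the branch from (H5) that sends $\Omega$ into $I$. By (H1), the sets $T^ih(\Omega)$, $0\le i\le N$, have diameter at most $\eta\varepsilon_0$. So we may form $\mathcal T^N(I,\rho)$ taking the current image of $h(\Omega)$ as $V_*$ at every step. This family contains a pair $(I',g)$ with $I'\supset\Omega$ and $g=\rho\circ h\cdot Jh$. Put $c=t/\mathbf m(\Omega)$. Since $\rho\ge1/(AC_{ball})$ on $I$,
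$$g\ge\frac{\Gamma}{AC_{ball}}=\frac{3q}{\Delta}\ge2c\quad\text{on }\Omega.\tag{5.2}$$
In particular, $t\mu\le\mathscr L^N\rho$.

Replace $(I',g)$ by its restrictions to $\operatorname{int}\Omega$ and $I'\setminus\operatorname{cl}\Omega$, omitting the latter if it is null. The density of the family is unchanged, because $\mathbf m(\partial\Omega)=0$. By (2.2) and $\partial(\operatorname{int}\Omega)\subset\partial\Omega$, the two new $\varepsilon$-boundaries have total measure at most $(1+C_X)\mathbf m(\partial_\varepsilon I')$. By (4.1), the cut multiplies $Z_\varepsilon$ by at most $A(1+C_X)$.

Iterate $n'-N$ more times to obtain a family $\mathcal G'$ with density $\mathscr L^{n'}\rho$. As $n'-N\ge\ell$ and $N\ge M$, two applications of Lemma 1 give
$$Z_\varepsilon(\mathcal G')\le A\zeta_3\vartheta_2^\ell\cdot A(1+C_X)\cdot\big(A\zeta_3\vartheta_2^M Z_{\Lambda^{n'}\varepsilon}(I,\rho)+\zeta_2\big)+\zeta_2 .$$
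Hence $\mathcal G'$ satisfies (5.1).

Only now do we subtract. In every descendant $(U,g\circ h'\cdot Jh')$ of $(\operatorname{int}\Omega,g)$, replace $g$ by $g-c$. Call the result $\mathcal G$. This removes exactly $\mathscr L^{n'-N}(t\mu)$ from the density. The domains are unchanged and the densities have not increased, so (5.1) still holds.

It remains to check that $\mathcal G$ consists of pairs. The derivative of $s\mapsto\ln(e^s-c)$ lies in $[1,2]$ when $e^s\ge2c$. So (5.2) gives $H(g-c)\le2a_0$ on $\operatorname{int}\Omega$. By (4.2), the new densities satisfy $H\le2a_0\Lambda^{\alpha\ell}+D\le a_0$, because $\ell\ge n_1$. ∎

**Proposition 1.** *For $f,\tilde f\in\mathcal K$ there is a probability density $e$ such that $\mathscr L^{N_\delta}f-qe$ and $\mathscr L^{N_\delta}\tilde f-qe$ are non-negative and are mapped into $(1-q)\mathcal K$ by $\mathscr L^{n_*-N_\delta}$.*

*Proof.* Write $f=\sum_iw_i\rho_i$, where the $(I_i,\rho_i)$ are standard pairs, $\sum w_i=1$ and $\sum w_iZ_\varepsilon(I_i,\rho_i)\le B_0$. A domain that is not regular coincides mod $0$ with its $\delta$-boundary. Letting $\varepsilon\uparrow\delta$, we see that such domains have total weight at most $B_0\delta=\frac13$. So the regular ones have total weight $R\ge\frac23$. For each regular $I_i$, put $u_i=w_i/R$ and choose $Q_i\in\mathcal Q$ with $Q_i\subset I_i$. Define $\tilde u_j$ and $\tilde Q_j$ from $\tilde f$ in the same way.

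Let $N_{ij}$ and $\mu_{ij}$ be associated with $Q_i,\tilde Q_j$ as in Lemma 2, and set
$$e_{ij}=\mathscr L^{N_\delta-N_{ij}}\mu_{ij},\qquad e=\sum_{i,j}u_i\tilde u_j\,e_{ij},$$
where the sum runs over regular indices. Then
$$\mathscr L^{N_\delta}f-qe=\sum_{i,j\text{ regular}}w_i\tilde u_j\Big(\mathscr L^{N_\delta}\rho_i-\frac qR\,e_{ij}\Big)+\sum_{i\text{ not regular}}w_i\,\mathscr L^{N_\delta}\rho_i .$$
Lemma 2 applies to each bracket with $t=q/R$. Thus the bracket is non-negative, and $\mathscr L^\ell$ maps it to the density of a family satisfying (5.1). The terms $\mathscr L^{N_\delta}\rho_i$ of the second sum have the same property by Lemma 1, since $A\vartheta_2^{n'}\le\kappa\vartheta_2^M$.

Let $\mathcal G$ be the union of these families, multiplied by their coefficients. It has density $\mathscr L^\ell(\mathscr L^{N_\delta}f-qe)$ and mass $1-q\ge\frac23$. Summing (5.1) and using (2.1) and (2.3), we get
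$$Z_\varepsilon(\mathcal G)\le\kappa(\zeta_3\vartheta_2^MB_0+\zeta_2)+\zeta_2\le(\kappa+z)B_0\le2B_0|\mathcal G|.$$
By Lemma 1 and (2.3), $Z_\varepsilon(\mathcal T^{kn_0}\mathcal G)\le(2\vartheta_1^k+z)B_0|\mathcal G|\le B_0|\mathcal G|$. So $\mathcal T^{kn_0}\mathcal G$ is proper. The same argument applies to $\tilde f$, with the same $e$. ∎

*Proof of Theorem 1.* Let $\omega(n)=\sup_{f,\tilde f\in\mathcal K}\|\mathscr L^n(f-\tilde f)\|_{L^1}$. This sequence is non-increasing and at most $2$, which settles the case $n<N_\delta$. The term $qe$ of Proposition 1 cancels in the difference, so
$$\omega(N_\delta)\le2(1-q),\qquad\omega(n+n_*)\le(1-q)\,\omega(n).$$
For $n\ge N_\delta$ it follows that
$$\omega(n)\le2(1-q)^{1+\lfloor(n-N_\delta)/n_*\rfloor}\le2(1-q)^{(n-N_\delta)/n_*}.\qquad∎$$

*Proof of Corollary 1.* Let $j=\lfloor3A\rfloor\ge3$, and take
$$k=k_0,\qquad\ell=M+(j-1)\max\{n_1,k_0n_0\}.$$
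Since $C_X\ge1$, we have $2\vartheta_1^{k_0}\le(1+C_X)\vartheta_1^{k_0}<1-z$. Together with $\zeta_3\vartheta_2^M\le1$, this gives
$$\kappa\le A^3\,2^{2-j}(1-z)\le\tfrac{(j+1)^3}{27}\,2^{2-j}(1-z)\le\tfrac43(1-z).$$
The last inequality holds because $(j+1)^32^{2-j}$ decreases for $j\ge3$ and equals $32$ at $j=3$. So (2.3) holds, and $n_*\le j\bar n\le3A\bar n$.

Next, $q=3Ab\,\gamma_1$ with $3Ab\ge1$. Bernoulli's inequality gives $1-q\le(1-\gamma_1)^{3Ab}$, and hence $(1-q)^{1/n_*}\le\gamma_2^{\,b}$. For $n\ge N_\delta$ the first estimate now follows from Theorem 1. If $b\ge1$, it implies the second, because $2(1-\gamma_1)^{-1}\gamma_2^n=2\gamma_2^{n-\bar n}$ and $\bar n\ge N_\delta$. For $n<N_\delta$ both bounds exceed $2$. ∎

*Remark 3.* By Lemma 1, $\mathscr L^s\mathcal K\subset\mathcal K$ for all large $s$. So $\|\mathscr L^nf-\mathscr L^{n+s}f\|_{L^1}\le\omega(n)$ for such $s$ and all $f\in\mathcal K$. Hence $\mathscr L^nf$ converges to an invariant density $\wp$, independent of $f\in\mathcal K$, and $\|\mathscr L^nf-\wp\|_{L^1}\le\omega(n)$.

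## 6. Example: the printed rate fails for small $C_X$

This section is not needed for the proofs above. Fix $\lambda\in(\frac12,1)$. Let $X\subset\mathbb R^2$ be the union of the segment $X_0=(0,1)\times\{3\}$ and the line $Y=\mathbb R\times\{0\}$. In $Y$, put $W_i=(4i,4i+\lambda^i/4)$ for $i\ge0$, and $W=\bigcup_{i\ge1}W_i$. Let $\mathbf m$ be length on $W$ and twice length elsewhere.

For $i\ge1$, let $T$ map each half of $W_i$ affinely onto $W_{i-1}$. Cut $X\setminus W$ into intervals with lengths in $[\frac1{32},\frac1{16}]$, and let $T$ map each of them affinely onto $X_0$. These intervals form $\mathcal Q$. Take $\varepsilon_0=2$ and $C_{ball}=4$.

**Expansion, distortion and divisibility.** Hypotheses (H1) and (H2) hold with $\Lambda=\lambda/2$, $\alpha=1$ and $\tilde D=0$. Every branch image has diameter at most $1$, so (H4) holds with $\eta=\frac12$ and any $C_{\varepsilon_0}>0$.

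**Complexity.** We check (H3) with $n_0=\sigma=1$. Put $\tau=\Lambda\varepsilon$, and let $x$ belong to a set counted on its left side. Then $I$ contains the $\tau$-ball about $x$, but $T(I\cap O_h)$ does not contain the $\varepsilon$-ball about $Tx$. This forces $x$ to lie in some $W_i$ with $i\ge1$, within $\tau$ of its midpoint or of one of its ends.

A component $(u,v)$ of $I$ that contains such points meets only one $W_i$, and the points lie in $[u+\tau,v-\tau]$. Those near the midpoint have measure at most $2\tau$. Those near the left end, translated by $-\tau$, lie in $[u,u+\tau)\setminus W$. Those near the right end, translated by $\tau$, lie in $(v-\tau,v]\setminus W$. So their total measure is at most $\mathbf m\big((u,u+\tau)\cup(v-\tau,v)\big)$. Summing over components gives (H3). Choose $a_0>0$ so small that $\vartheta_1=\lambda(1+A)/2<1$. Then $A<3$.

**Positively linked.** For small $C_{\varepsilon_0}$ we may take $M=1$ and $B_0=\frac43$, so $\delta=\frac14$. A regular set contains a ball of radius $\frac14$. It therefore contains an interval of length $\frac18$ outside $W$, and so an element of $\mathcal Q$. The set $\Omega=X_0$ has empty boundary and is the only small set containing itself, so it is $C_X$-good for every $C_X>0$. Thus (H5) holds with $N_\delta=1$, $\Delta=1$ and $\Gamma=\frac1{32}$.

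**The rate.** For small $C_X$ and $C_{\varepsilon_0}$ we may take $n_1=k_0=1$. Then $\bar n=2$ and $\gamma_1>10^{-5}$, so $\gamma_2<(1-10^{-5})^{1/2}$ whatever $\lambda$ is.

Let $\rho$ be the constant probability density on an interval of length $2$ containing $W_n$, and let $\tilde\rho$ be the constant probability density on $X_0$. Both define proper standard pairs. At time $n$ the mass that started in $W_n$ is still in $Y$, while $\mathscr L^n\tilde\rho$ vanishes there. Hence
$$\|\mathscr L^n\rho-\mathscr L^n\tilde\rho\|_{L^1}\ge\lambda^n/16 .$$
For $\lambda$ close to $1$, this excludes any bound $C\gamma_2^n$ valid for all proper standard pairs.
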